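\documentclass[10pt]{article}

\usepackage[a4paper,text={140mm,222mm}]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{titlesec}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\titleformat{\section}{\centering\normalfont\scshape}{\thesection.}{0.5em}{}
\titlespacing*{\section}{0pt}{1.6ex plus .4ex minus .2ex}{0.9ex}

\newtheoremstyle{note}{0.9ex}{0.9ex}{\itshape}{}{\scshape}{.}{ }{}
\theoremstyle{note}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\renewenvironment{proof}[1][Proof]{\par\noindent\textit{#1}.\ }{\hfill$\square$\par\smallskip}

\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{var}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\T}{^{\mathsf T}}

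\begin{document}

\begin{center}
{\large The least coverage of inverse-variance weighting}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent
Normal estimates are routinely pooled with weights inversely proportional to their
estimated variances, and the weights are then treated as known. The resulting interval
has been recognized as too short since \citet{Cochran37}, but its confidence
coefficient has not been determined. Suppose that each variance estimate has at least
$\nu\ge5$ degrees of freedom. It is shown that the interval of $z$ standard errors
about the estimate has least coverage exactly $2\Phi\{z(1-4/\nu)^{1/2}\}-1$ for every
$z\le2$, and so in particular at the nominal 95\% level. The infimum is over all
variances, all numbers of groups and all regression designs. For $\nu\le4$ it is zero.
At every $z$, the same formula with Student's distribution on $\nu-4$ degrees of freedom
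in place of $\Phi$ is a lower bound. Discarding four degrees of freedom from each
variance estimate therefore gives closed-form intervals with guaranteed coverage. The
proof bounds the fluctuations of the ratio of true to estimated variance by the amount
by which its mean falls short of Cochran's limiting value.

\medskip\noindent
{\itshape Some key words}: Common mean; Confidence coefficient; Feasible generalized
least squares; Graybill--Deal estimator; Heteroscedasticity; Meta-analysis.

\section{Introduction}

\citet{Cochran37} combined a series of experiments of unequal precision by weighting
each inversely to its estimated variance. He found that, for a long series with $\nu$
degrees of freedom in each experiment, the usual variance estimate must be multiplied by
$\nu/(\nu-4)$. The weighted mean, often named after \citet{GraybillDeal59}, is now the
standard estimate in fixed-effect meta-analysis and in interlaboratory comparisons, and
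its regression form is feasible weighted least squares.

The error of the accompanying interval has been studied mainly by approximation. There
are expansions for large degrees of freedom \citep{Meier53,James56,Rothenberg84},
sampling experiments \citep{CochranCarroll53}, and limit theorems for many groups
\citep{CarrollCline88,GuerreWang26}. Other intervals for a common mean, exact or
conservative, have been constructed by \citet{Fairweather72},
\citet{JordanKrishnamoorthy96} and \citet{Rukhin07}. When the weights are fixed in
advance, as in the Behrens--Fisher problem, the least coverage of the usual interval is
given by Student's law with the smallest degrees of freedom
\citep{Hsu38,MickeyBrown66}. No counterpart for estimated weights appears to be known.

Theorem~\ref{thm:main} supplies it. For all nominal levels up to 95.4\%, Cochran's
limiting case is least favourable among all finite samples and all regression designs.
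At higher levels the theorem gives upper and lower bounds. The main tool is
Proposition~\ref{prop:moments}, a pair of moment inequalities whose constants depend
on neither the design nor the number of groups.

\section{The variance ratio and the moment inequalities}
\label{sec:ratio}

Let $Y_1,\ldots,Y_k$ and $S_1,\ldots,S_k$ be independent, with
\begin{equation}\label{eq:model}
Y_i\sim N(X_i\beta,\sigma_i^2I),\qquad \nu_iS_i^2/\sigma_i^2\sim\chi^2_{\nu_i}.
\end{equation}
The vectors $Y_i$ may have any dimensions, the matrices $X_i$ are known with
$\sum_iX_i\T X_i$ nonsingular, the $\sigma_i>0$ are unknown, and the $\nu_i$ are
positive integers. The common mean is the case $X_i=1$, with $Y_i$ the $i$th sample
mean and $S_i$ its standard error. Regression with a separate variance in each group is
also covered: take $S_i^2$ to be the residual mean square within group $i$, and reduce
the responses to their coordinates in the column space of that group's design.

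For $\theta=c\T\beta$, $c\ne0$, put
\begin{equation}\label{eq:wls}
M=\sum_i\frac{X_i\T X_i}{S_i^2},\qquad
\hat\theta=c\T M^{-1}\sum_i\frac{X_i\T Y_i}{S_i^2},\qquad
\hat v=c\T M^{-1}c,\qquad T=\frac{\hat\theta-\theta}{\hat v^{1/2}} .
\end{equation}
The \emph{least coverage} of the interval $\hat\theta\pm z\hat v^{1/2}$ is
\begin{equation}\label{eq:least}
C_\nu(z)=\inf\pr(\abs T\le z),
\end{equation}
where the infimum is over all $c$ and all models \eqref{eq:model} with
$\min_i\nu_i\ge\nu$.

For the rest of this section let $\min_i\nu_i\ge\nu\ge5$, and put
\[
m_i=\nu_i-4,\quad \mu_i=\frac{m_i}{m_i+2},\quad \gamma_i=\frac{m_i}{\nu_i},
\qquad m=\nu-4,\quad \mu=\frac{m}{m+2}.
\]
The variables $R_i=\gamma_i\sigma_i^2/S_i^2$ are independent and distributed as
$m_i/\chi^2_{m_i+4}$. With $A_i=X_i/(\gamma_i^{1/2}\sigma_i)$ and
$M(r)=\sum_ir_iA_i\T A_i$ for $r\in(0,\infty)^k$, one has $M=M(R)$. The information
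\[
\I(r)=1/\{c\T M(r)^{-1}c\}=\min\{\beta\T M(r)\beta:\ c\T\beta=1\}
\]
is nondecreasing, concave and homogeneous of degree one. Write $\ell=\log\I$, and
denote its partial derivatives by subscripts. The \emph{shares} $w_i=r_i\ell_i$ form a
probability vector. Inside expectations, functions of $r$ are evaluated at $R$.

Given $S=(S_1,\ldots,S_k)$, the statistic $T$ is centred normal. Since
$\ell_i=\I\,\abs{A_iM^{-1}c}^2$, its conditional variance is
\begin{equation}\label{eq:condvar}
\var(T\mid S)=\sum_i\frac{w_i(R)R_i}{\gamma_i}\le\frac{V}{1-4/\nu},
\qquad V=\sum_iw_i(R)R_i .
\end{equation}
The problem is thus to control the \emph{variance ratio} $V$. The difficulty is that the
shares are random, and a group whose variance is underestimated may gain weight for
that very reason.

The derivatives of $\ell$ can be expressed through projections. Let $A$ be the matrix
obtained by stacking the blocks $r_i^{1/2}A_i$, let $Q$ be the orthogonal projection on
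its column space, and let $\Pi_i$ be the projection on the coordinates of block $i$. The
vector $e=\I^{1/2}AM(r)^{-1}c$ is a unit vector in the range of $Q$, so $P=Q-ee\T$ is
an orthogonal projection. Put $e_i=\Pi_ie$ and $p_{ij}=e_i\T Pe_j$. Then
\begin{equation}\label{eq:norms}
w_i=\abs{e_i}^2,\qquad p_{ii}=\abs{Pe_i}^2,\qquad w_i^2+p_{ii}=\abs{Qe_i}^2\le w_i .
\end{equation}

\begin{lemma}\label{lem:deriv}
Let $H_{ij}=-r_ir_j\ell_{ij}$ and $F_{ij}=r_ir_j^2\ell_{ijj}$. Then
\begin{equation}\label{eq:HF}
H_{ij}=w_iw_j+2p_{ij},\qquad
F_{ij}=2\big(\abs{\Pi_iQe_j}^2+w_ip_{jj}+2e_j\T P\Pi_jPe_i\big).
\end{equation}
The matrix $H$ is positive semidefinite with $\tr H\le2$. As functions of $r_i$, the
quantities $w_i/r_i$ and $H_{ii}/r_i^2$ are nonincreasing and $r_iH_{ii}$ is
nondecreasing.
\end{lemma}

\begin{proof}
Let the columns of $N$ be a basis of the orthogonal complement of $c$. Up to a
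constant,
\[
\ell=\log\det M(r)-\log\det\{N\T M(r)N\},
\]
the second term being absent if $\beta$ is scalar. As $e\T A\beta=\I^{1/2}c\T\beta$,
the range of $P$ is the column space of $AN$. Applied to $\log\det M(r)$, the operators
$-r_ir_j\partial_i\partial_j$ and $r_ir_j^2\partial_i\partial_j^2$ give
$\tr(\Pi_iQ\Pi_jQ)$ and $2\tr(\Pi_iQ\Pi_jQ\Pi_jQ)$. Applied to the second determinant
they give the same expressions with $P$ for $Q$. Substituting $Q=P+ee\T$ and
subtracting yields the formula for $H_{ij}$ and
\[
F_{ij}/2=2e_j\T P\Pi_jPe_i+\abs{\Pi_iPe_j}^2+2w_jp_{ij}+w_ip_{jj}+w_iw_j^2 .
\]
This agrees with \eqref{eq:HF}, because $\Pi_iQe_j=\Pi_iPe_j+w_je_i$.

The matrix $H$ is a sum of Gram matrices, and $H_{ii}\le2w_i$ by \eqref{eq:norms}.
Every term of $F_{ii}$ in \eqref{eq:HF} is nonnegative, and
\[
F_{ii}=3\abs{\Pi_iQe_i}^2+3\abs{\Pi_iPe_i}^2-w_i^3
\le3\abs{Qe_i}^2+3\abs{Pe_i}^2=3H_{ii}.
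\]
The derivatives of the three quantities in the statement are $-H_{ii}/r_i^2$,
$-F_{ii}/r_i^3$ and $3H_{ii}-F_{ii}$, and so have the asserted signs.
\end{proof}

The next proof integrates by parts in the manner of \citet{Hudson78}, and does so twice
in order to evaluate a second moment, as \citet{Stein81} did for the normal law. The
density $\rho$ of $R_i$ is proportional to $r^{-m_i/2-3}\exp\{-m_i/(2r)\}$, so that
$(r^3\rho)'=-m_ir(r-1)\rho/2$ and $(r^2\rho)'=-(m_i+2)(r-\mu_i)\rho/2$. Put
$\eta_i=2/m_i$. If $g$ is continuously differentiable and $\abs{g(r)}+\abs{rg'(r)}$ is
bounded by a multiple of $1+1/r$, then the boundary terms vanish and
\begin{align}
\E\{R_i(R_i-1)g(R_i)\}&=\eta_i\,\E\{R_i^3g'(R_i)\},\label{eq:stein1}\\
\E\{(R_i-\mu_i)g(R_i)\}&=\frac{2}{m_i+2}\,\E\{R_i^2g'(R_i)\}.\label{eq:stein2}
\end{align}
These identities will be used with the other $R_j$ held fixed. The growth condition is
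met each time because $w_i$, $H_{ij}$ and $F_{ij}$ are bounded. The moments needed are
\begin{equation}\label{eq:mom}
\E R_i=\E R_i^2=\mu_i,\qquad \E R_i^{-1}=\frac{m_i+4}{m_i},\qquad
\frac{\E R_i^4}{\E R_i^3}=\frac{m_i}{m_i-4}\quad(m_i>4).
\end{equation}

\begin{proposition}\label{prop:moments}
Let $\delta=1-\E V$ and $L(x)=(\mu-x)_+^2/(\mu x)$. For all matrices $A_i$ with
$\sum_iA_i\T A_i$ nonsingular, $\delta\ge0$ and
\begin{align}
\E L(V)&\le\frac{m+4}{m+2}\,\delta,\label{eq:lower}\\
\E\{(V-1)^2\}&\le\frac{m+31}{m-7}\,\delta\qquad(m\ge9).\label{eq:square}
\end{align}
\end{proposition}

\begin{proof}
Since $V-1=\sum_iR_i(R_i-1)\ell_i$, identity \eqref{eq:stein1} gives
\begin{equation}\label{eq:delta}
\delta=\sum_i\eta_i\,\E(R_iH_{ii})\ge0 .
\end{equation}

\textit{Step 1: the lower tail.} Let $W=\sum_i\mu_i\ell_i(R)$. As $r_iH_{ii}$ is
nondecreasing in $r_i$, Chebyshev's association inequality gives
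$\E H_{ii}\le\E(R_iH_{ii})\,\E R_i^{-1}$. Hence, by \eqref{eq:stein2},
\eqref{eq:mom} and \eqref{eq:delta},
\[
\E W-1=\sum_i\E\{(\mu_i-R_i)\ell_i\}=\sum_i\frac{2\,\E H_{ii}}{m_i+2}
\le\frac{m+4}{m+2}\,\delta .
\]
Concavity and homogeneity give $\I(\mu_1,\ldots,\mu_k)\le\I(R)W$, and Jensen's
inequality gives $\E\,\I(R)\le\I(\mu_1,\ldots,\mu_k)$. Thus $\E(1/W)\le1$, and
\[
\E(W+1/W-2)\le\frac{m+4}{m+2}\,\delta .
\]
By the Cauchy--Schwarz inequality, $W\ge\mu\sum_iw_i/R_i\ge\mu/V$. The function
$t+1/t-2$ is nonnegative, and increasing for $t\ge1$. Therefore $W+1/W-2\ge L(V)$,
which proves \eqref{eq:lower}.

\textit{Step 2: an identity for the second moment.} Let $m\ge9$ and
$U=\E\{(V-1)^2\}$, which is finite because $V\le\max_iR_i$. Put
\[
G_{ij}=H_{ii}H_{jj}+H_{ij}^2+w_iF_{ij}+w_jF_{ji}.
\]
For $i\ne j$, applying \eqref{eq:stein1} in $R_j$ and then in $R_i$ gives
\[
\E\{R_i(R_i-1)R_j(R_j-1)\ell_i\ell_j\}
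=\eta_i\eta_j\E\{R_i^3R_j^3\partial_i\partial_j(\ell_i\ell_j)\}
=\eta_i\eta_j\E(R_iR_jG_{ij}).
\]
For $i=j$, applying it to $g=r_i(r_i-1)\ell_i^2$ and then to
$g=r_i^3\ell_i\ell_{ii}$ gives
\begin{align*}
\E\{R_i^2(R_i-1)^2\ell_i^2\}
&=\eta_i\E\{R_i(2R_i-1)w_i^2\}+2\eta_i\E\{R_i(R_i-1)R_i^3\ell_i\ell_{ii}\}\\
&=\eta_i\E\{R_i(2R_i-1)w_i^2\}+\eta_i^2\E\{R_i^2(G_{ii}-6w_iH_{ii})\}.
\end{align*}
Write $b_i=\eta_iR_i$. Summing and dropping the terms $-6w_iH_{ii}$ yields
\begin{equation}\label{eq:U}
U\le\sum_i\eta_i\E\{R_i(2R_i-1)w_i^2\}+\E\sum_{i,j}b_ib_jG_{ij}.
\end{equation}

\textit{Step 3: the double sum.} Put
\[
B=\sum_ib_iw_i^2,\qquad K=\sum_ib_ip_{ii},\qquad D=B+2K=\sum_ib_iH_{ii},
\]
and define $B_2$, $K_2$, $D_2$ in the same way with $b_i^2$ for $b_i$. By
\eqref{eq:delta} and \eqref{eq:norms},
\begin{equation}\label{eq:BK}
\E D=\delta,\qquad B+K\le2V/m,\qquad D\le4V/m .
\end{equation}
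The terms $H_{ii}H_{jj}$ contribute $D^2$ to the double sum. Since
$2b_ib_j\le b_i^2+b_j^2$ and $\sum_jH_{ij}^2\le H_{ii}\tr H\le2H_{ii}$, the terms
$H_{ij}^2$ contribute at most $2D_2$. By \eqref{eq:HF}, the remaining terms contribute
\begin{equation}\label{eq:third}
4\sum_jb_j\sum_ib_iw_i\abs{\Pi_iQe_j}^2+4BK
+8\Big(\sum_jb_j\Pi_jPe_j\Big)\T\Big(\sum_ib_iw_iPe_i\Big).
\end{equation}
Here $b_iw_i\le B_2^{1/2}$ and $\sum_i\abs{\Pi_iQe_j}^2=w_j^2+p_{jj}$, so the first term
of \eqref{eq:third} is at most $4B_2^{1/2}(B+K)\le2B_2+2(B+K)^2$. In the last term, the
first vector has orthogonal summands and so has norm at most $K_2^{1/2}$. The second has
norm at most $\sum_ib_iw_ip_{ii}^{1/2}\le(BK)^{1/2}$. The last term is therefore at most
$4K_2+4BK$. Altogether,
\begin{equation}\label{eq:double}
\begin{split}
\sum_{i,j}b_ib_jG_{ij}&\le3B^2+16BK+6K^2+4D_2\\
&\le\frac{16}{3}(B+K)D+4D_2\le\frac{32}{3m}VD+4D_2 .
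\end{split}
\end{equation}

\textit{Step 4: closing the inequality.} Let $q$ be $w_i^2$ or $H_{ii}$. In both cases
$q/r_i^2$ is nonincreasing in $r_i$. Chebyshev's association inequality, under the law
with density proportional to $r^3\rho(r)$, and \eqref{eq:mom} give
$\E(R_i^2q)\le m_i\E(R_iq)/(m_i-4)$. Since $w_i^2\le H_{ii}$, the first sum in
\eqref{eq:U} is at most $(m+4)\delta/(m-4)$, and $\E D_2\le2\delta/(m-4)$. Next, by
\eqref{eq:BK} and the Cauchy--Schwarz inequality,
\[
\E(VD)\le\delta+(U\,\E D^2)^{1/2}\le\delta+\{4U\,\E(VD)/m\}^{1/2}
\le\delta+2U/m+\E(VD)/2 .
\]
As $\E(VD)$ is finite, it is at most $2\delta+4U/m$. Inserting these bounds in
\eqref{eq:U} and \eqref{eq:double} gives
\begin{equation}\label{eq:closed}
\Big(1-\frac{128}{3m^2}\Big)U\le\Big(\frac{m+12}{m-4}+\frac{64}{3m}\Big)\delta .
\end{equation}
Finally,
\[
(m+31)\Big(1-\frac{128}{3m^2}\Big)-(m-7)\Big(\frac{m+12}{m-4}+\frac{64}{3m}\Big)
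=\frac23+\frac{48}{m-4}+\frac{320}{3m}-\frac{3968}{3m^2}.
\]
This exceeds $(464m-3968)/(3m^2)$, which is positive for $m\ge9$. Hence
\eqref{eq:closed} implies \eqref{eq:square}.
\end{proof}

It is essential that both bounds are proportional to $\delta$. In a long series of
equally precise experiments $V$ tends to $1$ and $\delta$ to $0$, so an additive error
term would prevent an exact result.

\section{The main result}
\label{sec:main}

Let $\Phi$ be the standard normal distribution function, and let $t_n$ denote a Student
variable on $n$ degrees of freedom. For $u>0$ put
\[
f(x)=2\{1-\Phi(ux^{-1/2})\},\qquad x>0 ,
\]
the probability that a centred normal variable with variance $x$ exceeds $u$ in absolute
value. Say that $u$ satisfies the \emph{level condition} for $m$ if $u\le2$ and either
$u^2\le3m/(m+1)$, or $m\ge9$ and
\begin{equation}\label{eq:level}
\frac{(m+2)(m+31)}{4m(m-7)}\Big(u^2-\frac{3m}{m+1}\Big)+\frac{m+4}{48m}\,u^4\le1 .
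\end{equation}

\begin{lemma}\label{lem:major}
Let $0<u\le2$ and $m\ge1$, let $\mu$ and $L$ be as in
Proposition~\ref{prop:moments}, and put
\[
\kappa=\frac{1}{4\mu}\Big(u^2-\frac{3m}{m+1}\Big)_+,\qquad \lambda=\frac{u^4}{48\mu}.
\]
Then, for all $x>0$,
\begin{equation}\label{eq:major}
f(x)\le f(1)+f'(1)\{x-1+\kappa(x-1)^2+\lambda L(x)\}.
\end{equation}
\end{lemma}

\begin{proof}
Put $a=u^2/2\le2$, so that
\begin{equation}\label{eq:a}
a\le\frac{3m}{2(m+1)}+2\kappa\mu,\qquad
h(x):=\frac{f'(x)}{f'(1)}=x^{-3/2}\exp\{a(1-1/x)\}.
\end{equation}
The two sides of \eqref{eq:major} agree at $x=1$, and it suffices to compare their
derivatives. For $x\ge1$, the inequalities $1-1/x\le\log x$ and $a-3/2\le1$ give
\[
h(x)\le x^{a-3/2}\le1+(a-3/2)_+(x-1)\le1+2\kappa(x-1).
\]

For $x\le1$ it is required that $h(x)\ge1-2\kappa(1-x)+\lambda L'(x)$. Put $y=1/x$.
Since $h\ge1+\log h$ and $L'(x)=-(\mu y^2-1/\mu)_+$, it is enough to prove
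\begin{equation}\label{eq:g}
g(y):=a(y-1)-\tfrac32\log y-2\kappa(1-1/y)\le\lambda(\mu y^2-1/\mu)_+,\qquad y\ge1 .
\end{equation}
The function $g$ is convex and $g(1)=0$. From $\log(1+2/m)\ge2/(m+1)$ and
\eqref{eq:a},
\[
g(1/\mu)\le\frac2m\Big\{a-\frac{3m}{2(m+1)}-2\kappa\mu\Big\}\le0 ,
\]
so \eqref{eq:g} holds on $[1,1/\mu]$. For $y\ge1/\mu$ it follows by integrating
$g'(y)\le a-3/(2y)\le a^2y/6=2\lambda\mu y$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $z>0$. If $\nu\le4$, then $C_\nu(z)=0$. If $\nu\ge5$ and $u=z(1-4/\nu)^{1/2}$, then
\begin{equation}\label{eq:bracket}
\pr(\abs{t_{\nu-4}}\le u)\le C_\nu(z)\le2\Phi(u)-1 ,
\end{equation}
with equality on the right whenever $u$ satisfies the level condition for $m=\nu-4$. In
particular, for all $\nu\ge5$,
\begin{equation}\label{eq:exact}
C_\nu(z)=2\Phi\{z(1-4/\nu)^{1/2}\}-1,\qquad 0<z\le2 .
\end{equation}
If each $S_i^2$ in \eqref{eq:wls} is replaced by $\nu_iS_i^2/(\nu_i-4)$, then
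\eqref{eq:bracket} and its condition for equality hold with $u=z$.
\end{theorem}

\begin{proof}
\textit{Step 1: the upper bound.} This is Cochran's limiting case. Take a common mean
with $\sigma_i=1$ and $\nu_i=\nu$, so that
$\var(T\mid S)=\sum_iS_i^{-4}/\sum_iS_i^{-2}$, and let $k\to\infty$. For $\nu\ge5$ the
strong law of large numbers gives the limit $\nu/(\nu-4)$. For $\nu=3,4$ it gives the
limit $\infty$, since $\E S_i^{-2}<\infty=\E S_i^{-4}$. For $\nu=1,2$ the ratio is at
least $k^{-1}\sum_iS_i^{-2}$, which tends to $\infty$. By dominated convergence the
coverage tends to $2\Phi(u)-1$ for $\nu\ge5$ and to $0$ for $\nu\le4$.

From now on let $\nu\ge5$, and fix any model with $\min_i\nu_i\ge\nu$. Conditioning on
$S$ and using \eqref{eq:condvar} gives
\begin{equation}\label{eq:miss}
\pr(\abs T>z)\le\E f(V).
\end{equation}

\textit{Step 2: the Student bound.} Let $\alpha=\pr(\abs{t_m}>u)$. The function $f$
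increases continuously from $0$ to $1$, so $f(x_0)=\alpha$ for some $x_0>0$. Put
$\psi(x)=x\{f(x)-\alpha\}$. The tail function of $\chi^2_1$ is convex, the property
used for fixed weights by \citet{Banerjee61}. Since $f(x)$ is its value at $u^2/x$, the
function $xf(x)$ is convex, and so is $\psi$. Also $(x-x_0)\{f(x)-\alpha\}\ge0$, and
therefore
\[
x_0\{f(V)-\alpha\}\le\psi(V)\le\sum_iw_i\psi(R_i)
=\sum_i\ell_i(R)\,R_i^2\{f(R_i)-\alpha\}.
\]
Let $\ell_i^{\,0}$ be $\ell_i(R)$ with $R_i$ replaced by $x_0$. It lies in $[0,1/x_0]$
and is independent of $R_i$. As $\ell_i$ is nonincreasing in $r_i$, the $i$th summand
does not decrease when $\ell_i(R)$ is replaced by $\ell_i^{\,0}$. The law with density
$r^2\rho(r)/\mu_i$ is that of $m_i/\chi^2_{m_i}$, so
\[
\E[R_i^2\{f(R_i)-\alpha\}]=\mu_i\{\pr(\abs{t_{m_i}}>u)-\alpha\}\le0 ,
\]
because Student tail probabilities decrease with the degrees of freedom. Hence
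$\E f(V)\le\alpha$, and \eqref{eq:miss} gives the left inequality in
\eqref{eq:bracket}.

\textit{Step 3: equality.} Let $u$ satisfy the level condition.
Lemma~\ref{lem:major} and Proposition~\ref{prop:moments} give
\begin{equation}\label{eq:final}
\E f(V)\le f(1)+f'(1)\,\delta\Big(-1+\frac{m+31}{m-7}\,\kappa+\frac{m+4}{48m}\,u^4\Big),
\end{equation}
where the middle term is omitted if $\kappa=0$. If $u^2\le3m/(m+1)$, then $\kappa=0$
and the last term in the bracket is at most $3m(m+4)/\{16(m+1)^2\}\le1/4$. Otherwise
$m\ge9$, and the bracket is nonpositive by \eqref{eq:level}. In both cases
$\E f(V)\le f(1)$, so $C_\nu(z)\ge2\Phi(u)-1$ by \eqref{eq:miss}.

\textit{Step 4: the range $z\le2$.} Here $u^2\le4m/(m+4)$. For $m\le8$ this is at most
$3m/(m+1)$. For $m\ge9$ the left side of \eqref{eq:level} increases with $u$, and at
$u^2=4m/(m+4)$ it equals
\[
\frac{(m+2)(m-8)}{(m+1)(m-7)}\cdot\frac{m+31}{4(m+4)}+\frac{m}{3(m+4)}
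\le\frac{7m+93}{12m+48}\le1 .
\]
The level condition therefore holds, which proves \eqref{eq:exact}.

\textit{Step 5: the modified variances.} The weights are now $R_i/\sigma_i^2$. With
$A_i=X_i/\sigma_i$, relation \eqref{eq:condvar} becomes $\var(T\mid S)=V$, so
\eqref{eq:miss} holds with $u=z$. Steps 2 and 3 are unchanged, and the limit in Step 1
is $1$.
\end{proof}

By \eqref{eq:exact}, the nominal 95\% interval has least coverage $0.619$, $0.871$,
$0.920$ and $0.940$ for $\nu=5$, $10$, $20$ and $50$. Since $T$ is symmetric, the
one-sided error rates are half the two-sided ones.

The last part of the theorem gives a simple remedy. Divide each residual sum of squares
by $\nu_i-4$, and refer $T$ to Student's distribution on $\nu-4$ degrees of freedom.
The resulting interval is conservative at every level and in every design. The Student
quantile may be replaced by the normal quantile for 90\% intervals if $\nu\ge13$, by
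Step 4. The same is true for 95\% intervals if $\nu\ge36$, since the left side of
\eqref{eq:level} at $u=1.96$ decreases in $m$ and is below $0.98$ at $m=32$. In these
cases no smaller multiplier is valid. Moreover, $\hat v$ is the smallest estimated
variance of a linear unbiased estimator, so the modified $\hat v$ has mean at most
$\nu/(\nu-4)$ times the variance attainable with known $\sigma_i$. The relative excess
in expected length thus vanishes as $\nu\to\infty$, uniformly in the design and the
number of groups.

Formula \eqref{eq:exact} cannot hold for all $z$. A single sample has coverage
$\pr(\abs{t_\nu}\le z)=2\Phi(z)-1-z(z^2+1)\Phi'(z)/(2\nu)+O(\nu^{-2})$, whereas the
right side of \eqref{eq:exact} is $2\Phi(z)-1-4z\Phi'(z)/\nu+O(\nu^{-2})$. For $z^2>7$
and large $\nu$, one sample is therefore less favourable than Cochran's limit. Outside
the level condition, $C_\nu(z)$ is located here only within the bounds
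\eqref{eq:bracket}.

\end{document}
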